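# A short proof of the Nagy–Némethi theorems on inner rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nagy and Némethi computed the inner rate of an unbranched exceptional curve of a normal surface singularity from the analytic semigroup. They also showed that no such formula exists for branched curves, even on rational singularities. We give short proofs of both results. The formula follows by subtracting powers of a linear form from one function. This needs no cyclic covering and no hypothesis on the link. The counterexample is obtained by blowing up the resolution of $E_6$, and its rates are found by differentiating $(b^2-1)^{1/3}$.

## 1. Statements

Let $(X,0)\subset(\mathbb C^n,0)$ be a normal surface germ with local ring $(\mathcal O,\mathfrak m)$ and coordinates $x_1,\dots,x_n$. Let $\pi:\tilde X\to X$ be a good resolution with exceptional curve $E=\bigcup_u E_u$. We identify functions with their pullbacks. The divisor of a nonzero $f\in\mathcal O$ is the sum of its exceptional part $\operatorname{div}_E f$ and its strict transform $\operatorname{St}(f)$, and it has intersection number zero with each $E_u$. The *analytic semigroup* is
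$$\mathcal S_{an}(\tilde X)=\{\operatorname{div}_E f: 0\ne f\in\mathcal O\}.$$
Let $L$ be a generic linear form, so that $Z=\operatorname{div}_E L=\sum Z_uE_u$ is the maximal ideal cycle.

Fix a vertex $v$, and put $\nu=\operatorname{ord}_{E_v}$ and $m=Z_v$. The *corners* of $E_v$ are the points where it meets other components of $E$, and $E_v^\circ$ is their complement in $E_v$. Let $V(v)$ consist of $v$ and its neighbours. We call $v$ *unbranched* if
$$\gcd\{Z_u:u\in V(v)\}=1.$$
This is automatic when $m=1$.

Let $D_1,D_2\subset X$ be the images of two curvettes transverse to $E_v$ at distinct general points, and let $S_\varepsilon$ be the sphere of radius $\varepsilon$. The *inner rate* $q_v$ is defined by
$$d_{\rm inner}(D_1\cap S_\varepsilon,\,D_2\cap S_\varepsilon)\asymp\varepsilon^{q_v}.$$
It depends only on the divisor $E_v$ [BFP, Lemma 3.2]. Inner rates were introduced in [BNP].

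If $\pi$ factors through the blow-up of $\mathfrak m$ and $(Z,E_v)<0$, then $q_v=1$ (see §2). So the case of interest is $(Z,E_v)=0$, which says that $\operatorname{St}(L)$ misses $E_v$.

Following [NN], choose three numbers.

* $N=\nu(g)$, for some $g$ whose strict transform meets $E_v^\circ$. Any nonzero $g$ vanishing on $D_1$ will do.
* $r>0$, such that $(\operatorname{St}(f),E_v)\le r\,\nu(f)$ for all $f\ne0$. The value $r=-E_v^2$ always works.
* An integer $B\ge mrN$.

Let $\tilde X'$ be obtained from $\tilde X$ by blowing up all the corners of $E_v$, then all the corners of its strict transform, and so on, $B$ times. We keep the name $E_v$ for the strict transform, and write $Z'$ and $V'(v)$ for the data on $\tilde X'$. When $(Z,E_v)=0$, each blow-up adds $m$ to the multiplicity of a neighbour, so it does not affect whether $v$ is unbranched.

**Theorem 1 (semigroup formulas).** *Assume $(Z,E_v)=0$.*

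*(a) If $m=1$, then*
$$q_v=\min\{\nu(f):\operatorname{St}(f)\cap E_v^\circ\ne\emptyset\}
=\min\{s_v: s\in\mathcal S_{an}(\tilde X'),\ (s,E_v)<0\}.$$

*(b) If $v$ is unbranched, then $m\,q_v=\min\{k(s):s\in\mathcal S_{an}(\tilde X')\}$, where*
$$k(s)=\min\{k\in\mathbb Z:\ 1\le k\le s_v,\ \ kZ'_u>m\,s_u\ \text{ for some }u\in V'(v)\}$$
*and $\min\emptyset=\infty$.*

*In both parts the minimum over $s$ is attained with $s_v\le N$.*

Next let $X^{(m)}=\{w^m=L\}\subset X\times\mathbb C$. It is Cohen–Macaulay, and its singularity is isolated because $\{L=0\}$ is reduced. Hence it is normal.

**Theorem 2 (cyclic covers).** *Let $E_{\tilde v}$ be an irreducible curve over $E_v$ in the normalization of $\tilde X\times_XX^{(m)}$. Then the maximal ideal of $X^{(m)}$ has order one along $E_{\tilde v}$, and $q_{\tilde v}=m\,q_v$.*

**Theorem 3 (the branched case).** *Let $\Gamma$ be the star-shaped graph of rational curves with central weight $-3$ and four arms of $(-2)$-curves, of lengths $1,2,2,6$. Let $v$ be the vertex of the long arm adjacent to the centre. There is a family $X_t$, $t\in\mathbb C\setminus\{\pm1\}$, of rational singularities with minimal resolution graph $\Gamma$ such that*
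$$q_v(X_t)=5/3\quad(t\ne0),\qquad q_v(X_0)=2.$$

On every resolution of a rational singularity, $\mathcal S_{an}$ is the set of integral cycles $s$ with $(s,E_u)\le0$ for all $u$ [Li]. So all the $X_t$ have the same analytic semigroup, both on the minimal resolution and after any sequence of corner blow-ups. Thus neither the topology nor these semigroups determine the inner rates of a rational singularity.

### Previous work and what is new

Theorems 1 and 2 are due to Nagy and Némethi [NN, §§3.2–3.3, 4.1–4.2], who assume that the link is a rational homology sphere. They also gave the first rational example with a non-topological inner rate [NN, §5]. To my knowledge theirs are the only previous proofs.

* For Theorem 1(a) they construct a smooth surface containing $D_1\cup D_2$, project it generically to the plane, and use the theory of plane curves and a base-point lemma.
* For Theorem 1(b) they first prove Theorem 2 and apply (a) on $X^{(m)}$. They then return to $X$ by a Galois symmetrization and a case-by-case reduction of functions $\sum a_kw^k$ to the form $a+cw^k$.
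* Their example has 33 vertices. Its analysis uses a triple cover, a pencil on an elliptic curve and repeated runs of Laufer's algorithm. It gives the rates $5/3$ and at least $2$.

Here both parts of Theorem 1 follow from one short argument on $X$ itself, Lemma 5, and the link is arbitrary. Theorem 2 becomes a change of variable and is not used in the other proofs. The example in Theorem 3 is different from theirs. It has 12 vertices, and both rates are computed exactly.

No result of [NN] is assumed. The corner estimate (4) below is their idea, as is moving a fourth point on a rational curve into special position. Lemma 4 is known: it comes from the normal form of Hsiang and Pati [HP], and appears in terms of 2-forms in [BFNP] and [C2] (see also [C1]). We include its proof.

## 2. The inner rate as an order of vanishing

In this section, apart from the proof of Theorem 2, $L$ may be any element of $\mathfrak m$ of minimal order $\nu(L)=m$. At a general point of $E_v$ choose coordinates $(\alpha,\beta)$ with $L=\alpha^m$. We call these *adapted*. Expand $f\in\mathcal O$ as $f=\sum_j f_j(\beta)\alpha^j$, and put
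$$\tau(f)=\operatorname{ord}_\alpha\partial_\beta f=\min\{j: f_j\text{ is not constant}\},
\qquad Q=\min_{f\in\mathcal O}\tau(f).$$
Since $\tau(f)=\operatorname{ord}_{E_v}(dL\wedge df)-m+1$, these numbers do not depend on the chart. We have
$$\tau(f)\ge\nu(f),\qquad \tau(f+g)\ge\min\{\tau(f),\tau(g)\},\qquad Q=\min_i\tau(x_i),\tag{1}$$
the last by the chain rule. In particular $Q\ge m$. Also $Q<\infty$, because $\pi$ is an immersion off $E$.

**Lemma 4.** $q_v=Q/m$.

*Proof.* Near a general point of $E_v$ we have $\|\partial_\beta\pi\|\asymp|\alpha|^Q$ and $\|\partial_\alpha\pi\|\lesssim|\alpha|^{m-1}$. Also $|L|\lesssim\|\pi\|$ and $|dL|\lesssim\|d\pi\|$. Hence, on a small bidisc,
$$\|\pi\|\asymp|\alpha|^m,\qquad \|d\pi\|\asymp|d(\alpha^m)|+|\alpha|^Q|d\beta| .$$
Let $D_1,D_2$ be the images of $\{\beta=0\}$ and $\{\beta=\beta_0\}$, with $\beta_0\neq0$ small and fixed.

Follow a path from $D_1\cap S_\varepsilon$ to $D_2\cap S_\varepsilon$. If $|\alpha|^m$ is halved or doubled before $|\beta|$ reaches $|\beta_0|$, the length is $\gtrsim\varepsilon\ge\varepsilon^{Q/m}$. Otherwise $|\beta|$ goes from $0$ to $|\beta_0|$ while $|\alpha|^m\asymp\varepsilon$, and again the length is $\gtrsim\varepsilon^{Q/m}$.

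Conversely, moving $\beta$ from $0$ to $\beta_0$ with $\alpha$ fixed takes length $O(\varepsilon^{Q/m})$. It therefore ends at a point of $D_2$ of norm $\varepsilon+O(\varepsilon^{Q/m})$. Now move $\alpha$ radially along $D_2$, where length is comparable to the change in norm. This reaches $S_\varepsilon$ after a further length $O(\varepsilon^{Q/m})$. ∎

For example, suppose that $\pi$ factors through the blow-up of $\mathfrak m$ and $(Z,E_v)<0$. Then some $x_i/L$ is nonconstant on $E_v$, so $Q=m$ and $q_v=1$.

*Proof of Theorem 2.* Over an adapted chart the cover is $w^m=\alpha^m$. Its normalization consists of $m$ copies of the chart, given by $w=\zeta\alpha$ with $\zeta^m=1$. So $w$ has order one, and $(w,\beta)$ is an adapted chart for $X^{(m)}$. The ambient coordinates are now $x_1,\dots,x_n,w$, and $\partial_\beta w=0$. By (1), $Q$ is unchanged. Lemma 4 gives $q_{\tilde v}=Q=m\,q_v$. ∎

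If $(Z,E_v)=0$, then $L$ generates the pulled-back maximal ideal near $E_v$, so $w$ does the same near $E_{\tilde v}$. Theorem 1(a) then applies to $E_{\tilde v}$ on a good resolution of $X^{(m)}$. As in [NN], this expresses $q_v$ through the semigroup of the cover, even when $v$ is branched.

## 3. Proof of Theorem 1

Assume that $(Z,E_v)=0$ and that $v$ is unbranched. This covers both parts of the theorem. For $f\ne0$ with $k=\nu(f)$ and $s=\operatorname{div}_Ef$, put
$$\rho_f=(f^m/L^k)|_{E_v}.$$
This is a nonzero meromorphic function on the compact curve $E_v$. In an adapted chart it equals $f_k(\beta)^m$. Therefore
$$\rho_f\text{ is constant}\iff\nu(f)<\tau(f).\tag{2}$$
Since $\operatorname{St}(L)$ misses $E_v$, restricting the divisor of $f^m/L^k$ to $E_v$ gives
$$\operatorname{ord}_p\rho_f=m\,(\operatorname{St}(f),E_v)_p+
\begin{cases}0,&p\in E_v^\circ,\\ ms_u-kZ_u,&p\in E_v\cap E_u .\end{cases}\tag{3}$$
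The same formula holds on $\tilde X'$, with $Z'$ in place of $Z$.

**Lemma 5.** *There is $f\in\mathcal O$ such that $\nu(f)=Q$ and $\rho_f$ is nonconstant.*

*Proof.* Among the functions with $\tau(f)=Q$, choose one with $k=\nu(f)$ maximal. This is possible because $\nu\le\tau$. By (2) it suffices to show that $k=Q$.

Suppose $k<Q$. Then $f_k$ is a nonzero constant $c$, and $\rho_f=c^m$. By (3), $m$ divides $kZ_u$ for every $u\in V(v)$. Since these $Z_u$ have greatest common divisor one, $m$ divides $k$. But then $f-cL^{k/m}=f-c\alpha^k$ lies in $\mathcal O$, and has the same $\tau$ as $f$ and larger $\nu$. This is a contradiction. ∎

We need two more observations. First, if $\nu(h)<Q$, then $\rho_h$ is constant by (2), so $\operatorname{St}(h)$ misses $E_v^\circ$ by (3). In particular $Q\le N$. Second,
$$\text{if }\nu(h)\le mN,\text{ then on }\tilde X'\text{ the curve }\operatorname{St}(h)\text{ contains no corner of }E_v.\tag{4}$$
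Otherwise $\operatorname{St}(h)$ would pass through $B$ successive centres and still meet $E_v$ afterwards. Each of these blow-ups lowers its intersection number with $E_v$ by at least one. On $\tilde X$ we would then have $(\operatorname{St}(h),E_v)>B\ge r\,\nu(h)$, contrary to the choice of $r$.

By Lemma 4 it remains to show that each minimum in Theorem 1 equals $Q$. We work on $\tilde X'$.

*Part (a).* Take $f$ from Lemma 5 and a point $p\in E_v^\circ$. The function $f-\rho_f(p)L^Q$ has order $Q$, and its $\rho$ is $\rho_f-\rho_f(p)$. By (3) its strict transform passes through $p$. So it contributes the value $Q\le N$ to both minima.

Conversely, if $\nu(h)<Q$, the two observations show that $\operatorname{St}(h)$ misses all of $E_v$. Then $(\operatorname{div}_Eh,E_v)=0$, and $h$ contributes to neither minimum.

*Part (b).* Take $f$ from Lemma 5 and put $s=\operatorname{div}_Ef$, so that $s_v=Q\le N$. The nonconstant function $\rho_f$ has a pole. By (3) the pole is a corner $E_v\cap E_u$ with $QZ'_u>ms_u$. Hence $k(s)\le Q$.

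Conversely, suppose that some $s=\operatorname{div}_Ef$ has $k=k(s)<Q$. Choose $u\in V'(v)$ with $kZ'_u>ms_u$. Then $u\neq v$, since $k\le s_v$. The restriction of $f^m/L^k$ to $E_v$ is constant: it is zero if $k<\nu(f)$, and (2) applies if $k=\nu(f)$. So we can choose $c\in\mathbb C$ such that
$$h=f^m+cL^k\quad\text{satisfies}\quad (h/L^k)|_{E_v}=1 .$$
Now $\nu(h)=mk\le mN$ and $\operatorname{ord}_{E_u}h=ms_u$. By (4), the divisor of $h/L^k$ near the corner $E_v\cap E_u$ is $(ms_u-kZ'_u)E_u$. Its coefficient is negative, so $(h/L^k)|_{E_v}$ has a pole at that corner. This is a contradiction. ∎

## 4. Proof of Theorem 3

### The construction

Let $Y=\{y^3=x^2-z^4\}$ be the $E_6$ singularity, with its $\mathbb C^*$-action of weights $(6,4,3)$ on $(x,y,z)$. Its minimal resolution $\tilde Y$ is obtained by making the weighted blow-up, whose exceptional curve is the central curve $C$, and then resolving three cyclic quotient points on $C$ [OW].

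In the chart $(x,y,z)=(b\alpha^6,\eta\alpha^4,\alpha^3)$, the weighted blow-up is $\{\eta^3=b^2-1\}$ modulo the action $(\alpha,\eta)\mapsto(\zeta\alpha,\zeta^{-1}\eta)$, $\zeta^3=1$. So $b$ is a coordinate on $C\cong\mathbb P^1$. The two arms of length 2 are attached at $b=\pm1$, and the arm of length 1 at $b=\infty$. Near a point $b=t\ne\pm1$ of $C$, the functions $(\alpha,b)$ are coordinates on $\tilde Y$, and
$$x=b\,\alpha^6,\qquad y=\varphi(b)\,\alpha^4,\qquad z=\alpha^3,\qquad\varphi(b)=(b^2-1)^{1/3}.\tag{5}$$
In these coordinates the action is $\lambda\cdot(\alpha,b)=(\lambda\alpha,b)$.

Blow up seven times in succession the point where the strict transform of $\{b=t\}$ meets the exceptional curve. This is equivariant and depends holomorphically on $t$. It attaches to $C$ a chain $F_1,\dots,F_7$ with
$$\operatorname{ord}_{F_i}\alpha=1,\qquad \operatorname{ord}_{F_i}(b-t)=i .$$
Now $C^2=-3$, $F_1^2=\dots=F_6^2=-2$ and $F_7^2=-1$.

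Let $E$ be the union of all the exceptional curves except $F_7$. Its graph is $\Gamma$, and $E_v=F_1$. Being connected and negative definite, $E$ contracts to a normal singularity $X_t$ by Grauert's criterion [G]. It contains no $(-1)$-curve, so the resolution is minimal.

Artin's criterion [A] says that a normal surface singularity is rational if and only if $p_a(D)\le0$ for every exceptional cycle $D>0$ on a resolution. This condition passes from $Y$ to $X_t$, so $X_t$ is rational.

The ring $\mathcal O_{X_t}$ consists of the germs of holomorphic functions along $E$, so it contains $\mathcal O_Y$. The long arm ensures that the two rings agree to high order along $E_v$.

**Lemma 6.** *Every $f\in\mathcal O_{X_t}$ can be written as $g+h$ with $g\in\mathcal O_Y$ and $\nu(h)\ge6$.*

*Proof.* Let $U$ be a neighbourhood of $E$ that is invariant under the unit circle and on which $f$ is holomorphic. Expand $f$ in its Fourier series $\sum_k f^{(k)}$ for the circle action. The series converges locally uniformly, and each term is holomorphic on $U$.

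Near $C$, for $b\neq t$ close to $t$, the term $f^{(k)}$ is the term $c_k(b)\alpha^k$ of the Taylor series of $f$ in $\alpha$. In particular only $k\ge0$ occurs. The function $c_k=(f^{(k)}/\alpha^k)|_C$ is meromorphic at $t$. By analytic continuation, $f^{(k)}=c_k(b)\alpha^k$ near all of $F_1\cup\dots\cup F_6$.

Suppose $c_k\ne0$, and let $j$ be its order at $t$. Then $f^{(k)}$ has order $k+ij$ along $F_i$. It is holomorphic near the point $F_6\cap F_7$, so
$$k+7j\ge0 .$$
If $k\le6$, this forces $j\ge0$. Then $f^{(k)}$ is holomorphic along the whole exceptional curve of $\tilde Y$, and lies in $\mathcal O_Y$ because $Y$ is normal. If $k\ge7$, then $\nu(f^{(k)})=k+j\ge6k/7\ge6$. So we may take $g=\sum_{k\le6}f^{(k)}$. ∎

### The rates

By (5) and Lemma 6, the maximal ideal of $X_t$ has order $m=3$ along $E_v$, attained by $z$. Writing $b=t+\alpha\beta$ gives coordinates $(\alpha,\beta)$ along $E_v$ adapted to $L=z$. In them,
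$$\partial_\beta z=0,\qquad \partial_\beta x=\alpha^7,\qquad
\partial_\beta y=\frac{2\,\alpha^5\,(t+\alpha\beta)}{3\,\varphi(t+\alpha\beta)^2}.$$
Hence $\tau(y)=5$ if $t\ne0$, and $\tau(y)=6$ if $t=0$.

By the chain rule, $\tau(g)\ge\tau(y)$ for all $g\in\mathcal O_Y$. By Lemma 6 and (1), every $f\in\mathcal O_{X_t}$ then satisfies $\tau(f)\ge\min\{\tau(y),6\}=\tau(y)$. So $Q=\tau(y)$, and Lemma 4 gives $q_v=5/3$ for $t\ne0$ and $q_v=2$ for $t=0$. ∎

**Remark.** The graph of [NN, §5] also blows down to $E_6$ once a $(-1)$-vertex is attached to the end of each of its four long chains. This observation suggested the construction above.
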